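# A short proof of Nikulin's criterion for a K3 surface to be a moduli space of sheaves on itself

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be the moduli space of sheaves on a K3 surface $X$ with primitive isotropic Mukai vector $(r,H,s)$. Nikulin gave conditions on the Picard lattice which imply $Y\cong X$, and which are necessary when $X$ is general of Picard number at most two. We give a short proof of the whole theorem, including all of its congruence conditions. The lattice $H^2(Y,\mathbb Z)$ is a Kneser neighbour of $H^2(X,\mathbb Z)$ in two ways, which differ by a reflection. The criterion then follows because an isometry of a plane with determinant $-1$ is a reflection.

## 1. Introduction

### 1.1. Setting

Let $X$ be a complex projective K3 surface. Write $\Lambda=H^2(X,\mathbb Z)$, $N(X)$ for the Picard lattice, $\rho$ for its rank, and $T=N(X)^\perp\subset\Lambda$. Let $W(X)$ be the group generated by reflections in the $(-2)$-vectors of $N(X)$. Call $X$ *general* if the only Hodge isometries of $T$ are $\pm1$.

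Let $H$ be a polarization with $H^2=2rs$, where $r,s\ge1$, and assume that $v=(r,H,s)$ is primitive. Let $Y$ be the moduli space of $H$-semistable sheaves with Mukai vector $v$, or its minimal resolution if it is singular.

We use two geometric theorems, both of which the original proof also uses.

**Mukai's theorem** ([Mu]; see [OY] for the singular case). Give $\mathbb Z\oplus\Lambda\oplus\mathbb Z$ the form $(i,x,j)^2=x^2-2ij$. Then $Y$ is a K3 surface, and there is an isometry $H^2(Y,\mathbb Z)=v^\perp/\mathbb Zv$ under which $H^{2,0}(Y)$ is the image of $H^{2,0}(X)$.

**The Torelli theorem** [PS]. If $\varphi\colon H^2(Y,\mathbb Z)\to H^2(X,\mathbb Z)$ is a Hodge isometry, then for some sign and some $\tau\in W(X)$, the map $\pm\tau\varphi$ is induced by an isomorphism $X\to Y$.

Write $H=dh$ with $d\geq1$ and $h$ primitive. Put
$$c=\gcd(r,s),\quad a=r/c,\quad b=s/c,\quad d_a=\gcd(d,a),\quad d_b=\gcd(d,b).$$
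We have $\gcd(c,d)=1$ and $d^2\mid rs$. Hence $d=d_ad_b$, and $a_1=a/d_a^2$ and $b_1=b/d_b^2$ are coprime integers. With $r_1=a_1c$ and $s_1=b_1c$,
$$r=d_a^2r_1,\qquad s=d_b^2s_1,\qquad h^2=2r_1s_1,\qquad \gcd(d_a,s)=\gcd(d_b,r)=1. \tag{1}$$

The class of $(-a,0,b)\in v^\perp$ is a positive multiple of a primitive class $\eta\in N(Y)$. The *canonical nef class* $\tilde h$ of $Y$ is the nef element of the orbit $\pm W(Y)\eta$.

### 1.2. Nikulin's theorem

Let $N\subset N(X)$ be a primitive sublattice of rank two containing $h$. Define positive integers $\gamma,\delta,m$ by
$$h\cdot N=\gamma\mathbb Z,\qquad \det N=-\gamma\delta,\qquad m=h^2/\gamma.$$
Let $f$ generate the orthogonal complement of $h$ in $N$. Let $\mu$ be an integer prime to $m$ such that $h$, $f$ and $(\mu h+f)/m$ generate $N$; its existence is recalled in §4.

Suppose that $\gcd(c,d\gamma)=1$, so that $\gamma\mid 2a_1b_1$. Put
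$$\gamma_a=\gcd(\gamma,a_1),\qquad\gamma_b=\gcd(\gamma,b_1),\qquad\gamma_2=\gamma/(\gamma_a\gamma_b)\in\{1,2\}.$$
For $w\in N$ put
$$p=\frac{h\cdot w}{\gamma(b_1/\gamma_b)c},\qquad q=-\frac{f\cdot w}{\delta(b_1/\gamma_b)c}.$$
Below, $l$ is a prime, and the *$l$-part* $k^{(l)}$ is the largest power of $l$ dividing $k$. The vector $w$ belongs to the **$a$-series** if it satisfies

- **(A1)** $w^2=2\epsilon b_1c$ with $\epsilon=\pm1$, and $p\in\mathbb Z$;
- **(A2)** if $l^2\mid a_1$ and $l\nmid\gamma$, then $l\nmid p$;
- **(A3)** if $l^2\mid b_1$ and $l\nmid\gamma$, then $w/l\notin N(X)$;

together with the *singular conditions*

- **(S1)** if $l\mid\gamma$ is odd and $l^2\mid a_1$, then $l\nmid q$, and either $l\nmid\delta$ or $\delta-\gamma\mu^2\not\equiv0 \pmod{l\,a_1^{(l)}/\gamma_a^{(l)}}$;
- **(S2)** if $l\mid\gamma$ is odd and $l\mid b_1$, then $\gamma_b^{(l)}\mid q$;
- **(S3)** if $l\mid\gamma$ is odd and $l^2\mid b_1$, then $l\nmid p$;
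- **(S4)** if $2\mid\gamma$, $\gamma_2=1$ and $2\mid a_1$, then $p$ is odd;
- **(S5)** if $2\mid\gamma$, $\gamma_2=1$ and $4\mid a_1$, then $\delta-\gamma\mu^2\not\equiv0\pmod{4m}$;
- **(S6)** if $2\mid\gamma$, $\gamma_2=1$ and $2\mid b_1$, then $4\nmid p-\mu q$ and $\gamma_b^{(2)}\mid q$;
- **(S7)** if $2\mid\gamma$, $\gamma_2=2$ and $2\mid b_1$, then $p$ is odd and $(\gamma^{(2)}/2)\mid q$.

The **$b$-series** is defined by exchanging the letters $a$ and $b$ throughout, including in $p$ and $q$.

**Theorem 1** (Nikulin [N2, Theorems 0.1 and 4.4]).

1. *Suppose that some $N$ as above has $\gcd(c,d\gamma)=1$ and contains a vector $w$ of the $a$-series or the $b$-series. Then $Y\cong X$.*
2. *In that case put $n=b_1c$ for the $a$-series and $n=a_1c$ for the $b$-series. Then*
$$\eta'=-\frac hc+\frac{\epsilon\,(h\cdot w)\,w}{nc} \tag{2}$$
*lies in $N(X)$, and $(Y,\tilde h)\cong(X,\pm\tau\eta')$ for some $\tau\in W(X)$.*
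3. *Conversely, let $X$ be general and $Y\cong X$. If $\rho=2$, the hypothesis of part 1 holds with $N=N(X)$. If $\rho=1$, then $c=1$, and $a_1=1$ or $b_1=1$.*

When $\rho=1$ there is no sublattice of rank two. The last sentence is the intended reading of the theorem in that case, with $w=h$; see [N3, §4]. That case is due to Mukai. Our $h,w,p,q$ are $\widetilde H,\widetilde h_1,p_1,q_1$ in [N2].

### 1.3. Earlier proofs, and what is new

The case $d=\gamma=1$ was treated in [MN1], [MN2] and [N1]. The general proof occupies §§2–4 of [N2] and has more than 300 numbered formulas. It computes $N(Y)$ and its discriminant group, turns the isomorphism problem into a Pell-type equation with a system of congruences, parametrizes the solutions, and resolves the congruences prime by prime.

Madonna and Nikulin [MN3] later gave a shorter proof of sufficiency, by composing five standard isomorphisms between moduli spaces. They also showed that several of the listed conditions are not needed for sufficiency, and they put the criterion in the compact form of Theorem A below. For necessity, both [MN3] and [N3] rely on [N2]. I know of no other proof of necessity in general.

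For $n\in\{r_1,s_1\}$, call $w\in N(X)$ **$n$-special** if
$$w^2=2\epsilon n\ \text{ with }\epsilon=\pm1,\qquad\text{and}\qquad w\in\mathbb Zh+nN(X).$$

**Theorem A.** *If $w$ is $n$-special for some $n\in\{r_1,s_1\}$, then $w$ is primitive and $Y\cong X$. Moreover, the class $\eta'$ of (2) lies in $N(X)$, and $(Y,\tilde h)\cong(X,\pm\tau\eta')$ for some $\tau\in W(X)$. Conversely, if $X$ is general, $\rho\le2$ and $Y\cong X$, then such a $w$ exists.*

**Proposition B.** *Let $N\subset N(X)$ be a primitive sublattice of rank two containing $h$, and let $w\in N$. Then $w$ is $s_1$-special if and only if $\gcd(c,d\gamma)=1$ and $w$ belongs to the $a$-series. The same holds for $r_1$ and the $b$-series.*

These two statements give Theorem 1 at once. For $\rho=1$, note that the primitive vector $w$ must be $\pm h$. Then $2r_1s_1=2n$, so $r_1=1$ or $s_1=1$.

This paper contributes two things.

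- It gives a direct proof of Theorem A, with both directions coming from the same two lemmas. The proof uses no discriminant forms, Pell equations, specialization arguments or auxiliary moduli spaces, and it has no case distinctions on $d$ or $\gamma$.
- It proves the "only if" half of Proposition B: *every* special vector satisfies all of Nikulin's conditions. This recovers necessity in its original strong form. The "if" half is essentially in [MN3], and we reprove it.

No result of [N1]–[N4] or [MN1]–[MN3] is used.

The individual tools are known. Lemma 2 is the uniqueness statement in Kneser's theory of neighbours ([K], [CL, §3.1]). Neighbours and rational reflections of the K3 lattice, including the computation behind (3), appear in work on isogenies: see [B, §3] (credited there to Markman), [H] and [V]. The rational identification of $H^2(Y)$ with $H^2(X)$ is standard; see [OY]. Nikulin [N4] noted that it is defined up to the reflection in $H$, and he factored self-correspondences into rational reflections. The observation added here is that for $\rho\le2$ a single reflection suffices, and that the conditions on its vector can be read off from one cyclic group.

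## 2. Two lemmas

Let $V=\Lambda\otimes\mathbb Q$. All even unimodular lattices in $V$ are taken to have full rank, so each equals its own dual. For such a lattice $L$, let
$$D(L)=(\Lambda+L)/\Lambda$$
be its image in $V/\Lambda$. Write $\langle\xi\rangle$ for the subgroup of $V/\Lambda$ generated by $\xi\in V$. If $u\in\Lambda$ is primitive and $n\ge1$, then $u\cdot\Lambda=\mathbb Z$ and $\langle u/n\rangle$ has order $n$.

Let $\sigma_w(x)=x-2(x\cdot w)w/w^2$ be the reflection in $w$. If $w\in\Lambda$ is primitive and $w^2=\pm2n$ with $n\ge1$, then $x\cdot w$ takes every integer value on $\Lambda$. Therefore
$$D(\sigma_w\Lambda)=\langle w/n\rangle. \tag{3}$$

**Lemma 2.** *Let $L_1,L_2\subset V$ be even unimodular lattices with $D(L_1)=D(L_2)=\langle\xi\rangle$. Then $L_1=L_2$.*

*Proof.* Taking duals in $\Lambda+L_i=\Lambda+\mathbb Z\xi$ gives
$$\Lambda\cap L_i=M:=\{x\in\Lambda: x\cdot\xi\in\mathbb Z\}.$$
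Choose $z_i\in L_i$ congruent to $\xi$ modulo $\Lambda$. Then $L_i=M+\mathbb Zz_i$. The vector $x=z_2-z_1$ lies in $\Lambda$. Since all three lattices are even,
$$x\cdot z_1=\tfrac12(z_2^2-z_1^2-x^2)\in\mathbb Z.$$
Hence $x\in M$, and $L_1=L_2$. ∎

Define $\pi,\pi'\colon v^\perp\to V$ by
$$\pi(i,x,j)=x-\frac irH,\qquad \pi'(i,x,j)=x-\frac jsH.$$

**Lemma 3.** *The maps $\pi,\pi'$ induce isometries from $H^2(Y,\mathbb Z)$ onto even unimodular lattices $L,L'\subset V$ containing $T$. Both send $H^{2,0}(Y)$ to $H^{2,0}(X)$. Moreover:*

- (a) $\pi'=\sigma_h\pi$, *so* $L'=\sigma_hL$;
- (b) $D(L)=\langle h/r_1\rangle$ *and* $D(L')=\langle h/s_1\rangle$;
- (c) $\pi(\eta)=h/c$ *and* $\pi'(\eta)=-h/c$.

*Proof.* A vector $u=(i,x,j)$ lies in $v^\perp$ exactly when $x\cdot H=si+rj$. For such $u$, using $H^2=2rs$, we get
$$\pi(u)^2=x^2-2ij=u^2,\qquad \pi(u)\cdot H=rj-si. \tag{4}$$
Also $\pi(v)=0$, and $\pi$ is the identity on $T\subset v^\perp$. By Mukai's theorem, this proves the opening assertions for $\pi$. By (4),
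$$\sigma_h\pi(u)=\pi(u)-\frac{rj-si}{rs}H=\pi'(u).$$
This proves (a), and hence the opening assertions for $\pi'$.

Since $H\cdot\Lambda=d\mathbb Z$, a pair $(i,j)$ occurs in a vector of $v^\perp$ exactly when $d_ad_b\mid si+rj$. By (1), this means that $d_a\mid i$ and $d_b\mid j$. Thus
$$D(L)=\langle d_aH/r\rangle=\langle d_bh/r_1\rangle=\langle h/r_1\rangle,$$
and symmetrically $D(L')=\langle h/s_1\rangle$. This is (b).

By (4) and the same description of the pairs $(i,j)$, the group $L\cdot H$ is generated by $\gcd(rd_b,sd_a)=dc$. So $L\cdot(h/c)=\mathbb Z$. As $L$ is self-dual, $h/c$ is a primitive vector of $L$. Since $\pi(-a,0,b)=H/c=d\,(h/c)$, we get $\pi(\eta)=h/c$. Then (a) gives $\pi'(\eta)=-h/c$. ∎

## 3. Proof of Theorem A

**Sufficiency.** Let $w=kh+nu$ be $n$-special, with $k\in\mathbb Z$ and $u\in N(X)$. Dividing $w^2$ by $2n$ gives
$$\epsilon=k^2\,\frac{r_1s_1}{n}+k\,(h\cdot u)+n\,\frac{u^2}2,$$
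so $\gcd(k,n)=1$. A prime dividing $w$ in $\Lambda$ would divide $w^2/2=\pm n$. It would then divide $kh$, and hence $k$. So $w$ is primitive, and (3) gives
$$D(\sigma_w\Lambda)=\langle w/n\rangle=\langle kh/n\rangle=\langle h/n\rangle.$$

By Lemmas 2 and 3(b), $\sigma_w\Lambda=L$ if $n=r_1$, and $\sigma_w\Lambda=L'$ if $n=s_1$. Put $\varphi=-\sigma_w\pi$ in the first case and $\varphi=\sigma_w\pi'$ in the second. Since $\sigma_w$ is the identity on $T$, the map $\varphi$ is a Hodge isometry from $H^2(Y,\mathbb Z)$ onto $\Lambda$. By Lemma 3(c),
$$\varphi(\eta)=-\sigma_w(h)/c=\eta',$$
so $\eta'\in N(X)$.

The Torelli theorem now gives an isomorphism $X\to Y$ whose pullback sends $\eta$ into $\pm W(X)\eta'$. This pullback identifies $W(Y)$ with $W(X)$, so it also sends $\tilde h$ into $\pm W(X)\eta'$.

**Necessity.** Let $X$ be general, with $\rho\le2$ and $Y\cong X$. By Lemma 3 there is a Hodge isometry $g$ of $V$ with $g\Lambda=L$. It preserves $N(X)_{\mathbb Q}$ and $T_{\mathbb Q}$, so
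$$gT=L\cap T_{\mathbb Q}\supset T.$$
The lattices $gT$ and $T$ have the same determinant, so $gT=T$. Thus $g|_T=\pm1$. After replacing $g$ by $-g$ if necessary, we may assume $g|_T=1$.

Both $g$ and $\sigma_hg$ are now the identity on $T$, and
$$g\Lambda=L,\qquad \sigma_hg\Lambda=L'.$$
One of these two isometries has determinant $-1$ on $N(X)_{\mathbb Q}$. In dimension at most two, an isometry is a product of at most two reflections, so an isometry of determinant $-1$ is a reflection. Hence $\sigma_w\Lambda$ equals $L$ or $L'$ for some primitive $w\in N(X)$ with $w^2\ne0$.

By (3) and Lemma 3(b),
$$\langle 2w/w^2\rangle=\langle h/n\rangle\qquad\text{for some } n\in\{r_1,s_1\}.$$
Comparing orders gives $w^2=\pm2n$. Then $w/n\in\mathbb Z\,h/n+\Lambda$, that is, $w=kh+nu$ with $k\in\mathbb Z$ and $u\in\Lambda$. Finally $u\in\Lambda\cap N(X)_{\mathbb Q}=N(X)$, so $w$ is $n$-special. ∎

## 4. Proof of Proposition B

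By symmetry it suffices to treat the $a$-series.

**Coordinates.** Complete $h$ to a basis $h,e$ of $N$, and write $h\cdot e=\gamma\mu$ and $e^2=2t$. Since $h^2=\gamma m$ and $h\cdot N=\gamma\mathbb Z$, we have $\gcd(\mu,m)=1$. So $f=me-\mu h$ generates the orthogonal complement of $h$, and $(f,\mu)$ is a pair as in §1.2. Every such pair arises in this way, by taking $e=(\mu h+f)/m$. Computing $\det N$ and $f\cdot e$ gives
$$\delta-\gamma\mu^2=-2mt,\qquad f\cdot e=-\delta. \tag{5}$$

Write $w=xh+ze$ with $x,z\in\mathbb Z$. Since $N$ is primitive in $N(X)$, the vector $w$ is $s_1$-special exactly when $w^2=\pm2s_1$ and $s_1\mid z$.

Whenever $\gcd(c,d\gamma)=1$, define integers
$$A=(2/\gamma_2)(a_1/\gamma_a)c,\qquad B=(b_1/\gamma_b)c.$$
Then $m=AB$ and $s_1=\gamma_bB$. From $h\cdot w=\gamma(mx+\mu z)$ and $f\cdot w=-\delta z$ we obtain
$$q=z/B,\qquad p=Ax+\mu q. \tag{6}$$

**A vector of the $a$-series is special.** By (A1) and (6), $B\mid\mu z$. Since $\mu$ is prime to $m=AB$, it follows that $q\in\mathbb Z$. Condition (S2) and the second halves of (S6) and (S7) together say exactly that $\gamma_b\mid q$. (In (S7), $\gamma_a$ is odd, so $\gamma^{(2)}/2=\gamma_b^{(2)}$.) Hence $s_1=\gamma_bB$ divides $z=qB$, and $w$ is $s_1$-special.

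**A special vector belongs to the $a$-series.** Write $z=s_1y$. The equation $w^2=2\epsilon s_1$ becomes
$$a_1c\,x^2+\gamma\mu\,xy+b_1ct\,y^2=\epsilon. \tag{7}$$
(This form of the equation also appears in [N3, §4].) No prime divides all three terms on the left. In particular $\gcd(c,\gamma)=1$, and hence $\gcd(c,d\gamma)=1$.

By (6), $q=\gamma_by$ and $p\in\mathbb Z$. This gives (A1), (S2) and the second halves of (S6) and (S7). Condition (A3) holds because $w$ is primitive. The remaining conditions come from reading (7) modulo a prime $l$.

- **Suppose $l\mid a_1$.** Then $l\nmid y$ by (7), and $l\nmid\gamma_b$, so $l\nmid q$. This gives the first assertion of (S1). Under the hypotheses of (A2), or of (S4) with $l=2$, we also have $l\mid A$. Then $l\nmid\mu$, so $l\nmid p$ by (6). This proves (A2) and (S4).

- **Suppose $l\mid a_1$ and $l\mid\gamma$.** Then $l\nmid b_1ct$ by (7). By (5), $\delta-\gamma\mu^2$ has the same $l$-part as $2m$. For odd $l$ this part is $a_1^{(l)}/\gamma_a^{(l)}$, which completes (S1). For $l=2$ we get (S5).

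- **Suppose $l\mid b_1$ and $l\mid\gamma$.** Then $l\mid q$, and $l\nmid a_1cx$ by (7). So $p-\mu q=Ax$ has the same $l$-part as $2/\gamma_2$. If $l$ is odd or $\gamma_2=2$, then $l\nmid p$, which proves (S3) and completes (S7). If $l=2$ and $\gamma_2=1$, then $p-\mu q\equiv2\pmod4$, which completes (S6).

This proves Proposition B, and with it Theorem 1. ∎

## References

Section numbers refer to the arXiv versions where these are listed.

[B] N. Buskin, *Every rational Hodge isometry between two K3 surfaces is algebraic*, J. reine angew. Math. 755 (2019); arXiv:1510.02852.

[CL] G. Chenevier and J. Lannes, *Automorphic Forms and Even Unimodular Lattices*, Springer, 2019.

[H] D. Huybrechts, *Motives of isogenous K3 surfaces*, Comment. Math. Helv. 94 (2019); arXiv:1705.04063.

[K] M. Kneser, *Klassenzahlen definiter quadratischer Formen*, Arch. Math. 8 (1957), 241–250.

[MN1] C. Madonna and V. V. Nikulin, *On a classical correspondence between K3 surfaces*, Proc. Steklov Inst. Math. 241 (2003), 120–153; arXiv:math/0206158.

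[MN2] C. Madonna and V. V. Nikulin, *On a classical correspondence between K3 surfaces II*, in *Strings and Geometry*, Clay Math. Proc. 3 (2004), 285–300; arXiv:math/0304415.

[MN3] C. Madonna and V. V. Nikulin, *Explicit correspondences of a K3 surface with itself*, Izv. Math. 72 (2008), 497–508; see in particular arXiv:math/0606289.

[Mu] S. Mukai, *On the moduli space of bundles on K3 surfaces I*, in *Vector Bundles on Algebraic Varieties*, Tata Inst. Fund. Res. Stud. Math. 11 (1987), 341–413.

[N1] V. V. Nikulin, *On correspondences of a K3 surface with itself. I*, Proc. Steklov Inst. Math. 246 (2004), 204–226; arXiv:math/0307355.

[N2] V. V. Nikulin, *On correspondences of a K3 surface with itself. II*, Contemp. Math. 442 (2007), 121–172; arXiv:math/0309348.

[N3] V. V. Nikulin, *Self-correspondences of K3 surfaces via moduli of sheaves*, in *Algebra, Arithmetic, and Geometry: In Honor of Yu. I. Manin*, Vol. II, Birkhäuser; arXiv:math/0609233.

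[N4] V. V. Nikulin, *Self-correspondences of K3 surfaces via moduli of sheaves and arithmetic hyperbolic reflection groups*, arXiv:0810.2945.

[OY] N. Onishi and K. Yoshioka, *Singularities on the 2-dimensional moduli spaces of stable sheaves on K3 surfaces*, Internat. J. Math. 14 (2003); arXiv:math/0208241.

[PS] I. I. Piatetski-Shapiro and I. R. Shafarevich, *A Torelli theorem for algebraic surfaces of type K3*, Math. USSR Izv. 5 (1971), 547–588.

[V] D. Valloni, *Neighbors and arithmetic of isogenous K3 surfaces*, arXiv:2206.02560.
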